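\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathtools, microtype}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}
\usepackage{parskip}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\CC{\mathbb{C}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\fg{\mathfrak{g}}
\def\bR{\mathbf{R}}
\def\be{\mathbf{e}}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Local recursion operators and linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

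\begin{abstract}
We study recursion operators of arbitrary order which are differential operators, for systems of evolution equations in one space variable. We prove that an irreducible system of order at least two with invertible separant has such an operator, other than a constant, only if it is linearizable: by a contact transformation in the scalar case, and by a hodograph transformation in general. Every hereditary differential operator determines a nilpotent Lie algebra, and those of positive order with invertible leading coefficient have a triangular polynomial normal form.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Recursion operators were introduced by Olver~\cite{o77} in 1977 as a means of generating symmetries of a system $u_t=F$. Soon afterwards Fuchssteiner~\cite{f79} and Gelfand and Dorfman~\cite{gd79} singled out the hereditary, or Nijenhuis, operators. The simplest recursion operators are the \emph{local} ones, that is, the matrix differential operators
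\begin{equation} \label{R}
R=\sum_{s=0}^k R_s(x,t,u,u_x,\dots)\,D_x^s .
\end{equation}

Linear equations with constant coefficients have local recursion operators, and so do the equations obtained from them by invertible changes of variables. For other nonlinear equations it has often been observed that one has to allow inverse powers of $D_x$, as in the operator $D_x^2+2u+u_xD_x^{-1}$ of the KdV equation; see for instance~\cite{kv11, c17}. This raises two related problems: to determine which equations have a local recursion operator, and to describe the hereditary operators of the form~\eqref{R}.

To our knowledge, both problems have been treated only for particular equations or for operators of a prescribed shape. For systems, changes of variables cannot be the whole answer. Teshukov~\cite{t89} found local recursion operators for semi-Hamiltonian systems of hydrodynamic type, and these systems are reduced to linear ones by Tsarev's generalized hodograph method~\cite{t91}, which in general increases the number of independent variables.

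In this paper we show that transformations of the latter kind are enough. An irreducible system of order at least two with invertible separant, which has a non-constant local recursion operator, is linearizable near a generic point by a hodograph transformation. Nothing is assumed about the order or the shape of the operator. For a scalar equation a contact transformation suffices. Without irreducibility there is an obstruction, which is a finite-dimensional nilpotent Lie algebra. We use it to bring every hereditary operator of positive order with invertible leading coefficient to a triangular form, together with any system for which it is a recursion operator.

Section~2 contains the definitions and the statements, and Section~3 the proofs. In Section~4 we examine scalar operators and some operators of first order, which show that the extra variables and the nilpotent obstruction really occur. Section~5 lists the cases left open.

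\begin{remark}
We briefly recall what was known. Local recursion operators have a cohomological description, which has been used to compute them for individual equations and to show, for example, that KdV has only the constant ones~\cite{kk00, kv11}. First-order local recursion operators of several linearizable scalar equations are listed in~\cite{eep03}. For semi-Hamiltonian systems, the existence of operators of order one and two is studied in~\cite{t89, s01}, and operators of higher order for a drift flux model are constructed in~\cite{obps20}. Families of hereditary operators defined by structure constants appear in~\cite{f97, m98}. The linearization criterion of Kumei and Bluman~\cite{kb82} has a different hypothesis, namely a family of contact symmetries parametrized by the solutions of a linear equation.
\end{remark}

\begin{remark}
Several ingredients of the proofs come from earlier work. The differential attached to a Nijenhuis operator is due to Fr\"olicher and Nijenhuis~\cite{fn56}, and our Lie algebra is the isotropy algebra of the Lie algebroid of $R-z$, see~\cite{km90}. The technique of eliminating the jet variables from a derivation of square zero, so as to be left with a structure of finite rank, was applied to Poisson brackets by Carlet and Casati~\cite{cc25}. The symbol argument in Lemma~\ref{auto} is standard in the theory of the $\cC$-spectral sequence~\cite{g97}, and Lemma~\ref{dress} is a nilpotent version of the dressing method~\cite{zs79}.
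\end{remark}

\section{Statement of the main theorem}

Consider a system of evolution equations of order $m$
\begin{equation} \label{sys}
u^i_t=F^i(x,t,u,u_x,\dots), \qquad i=1,\dots,n,
\end{equation}
and an $n\times n$ operator $R$ of order $k$ of the form~\eqref{R}. Let $\cE$ be the space with coordinates $x$, $t$ and $u^{i,s}$, $s\geq0$. Finitely many of them are restricted to a connected open set on which $F$ and the $R_s$ are holomorphic. Every function or differential form on $\cE$ involves only finitely many coordinates. We denote by $K$ the field of meromorphic functions on $\cE$, by $\bar K$ its algebraic closure, and by $\cA$ the ring of holomorphic germs at a point $o\in\cE$. A statement holds at a \emph{generic} point if it holds outside a proper analytic subset of some finite jet space.

The total derivatives are
\[
D_x=\frac{\partial}{\partial x}+\sum u^{i,s+1}\frac{\partial}{\partial u^{i,s}},\qquad
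D_t=\frac{\partial}{\partial t}+\sum (D_x^sF^i)\frac{\partial}{\partial u^{i,s}} .
\]
The linearization $F_*$ is the operator with entries $\sum_s(\partial F^i/\partial u^{j,s})D_x^s$, and its leading coefficient is the \emph{separant}. The operator $R$ is a \emph{local recursion operator} of~\eqref{sys} if
\begin{equation} \label{rec}
D_t(R)=[F_*,R].
\end{equation}
Let $R'[X]$ be the derivative of $R$ along the evolutionary vector field with characteristic $X$. Then $R$ is \emph{hereditary} if
\begin{equation} \label{her}
R'[RX]\,Y-R\,R'[X]\,Y \quad\text{is symmetric in $X$ and $Y$.}
\end{equation}
We call $R$ \emph{nondegenerate} if $k\geq1$ and $\det R_k\neq0$. An operator which does not depend on $t$ is a recursion operator of $u_t=0$, so the study of hereditary operators on their own is the case $F=0$.

Let $\cC$ be the $K$-vector space spanned by the contact forms
\[
\theta^{i,s}=du^{i,s}-u^{i,s+1}dx-(D_x^sF^i)\,dt .
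\]
We write $\theta^s$ for the column $(\theta^{i,s})_i$, and $\theta=\theta^0$. The \emph{order} of a contact form is the largest $s$ which occurs in it. The total derivatives act on $\cC$ as Lie derivatives, with $D_x\theta^s=\theta^{s+1}$ and $D_t\theta=F_*\theta$. In particular $\cC$ is a free $K[D_x]$-module of rank $n$. We encode $R$ in the $K[D_x]$-linear map
\[
\lambda\colon\cC\to\cC,\qquad \lambda\theta=R\theta .
\]
Equation~\eqref{rec} says that $\lambda$ commutes with $D_t$.

The pair $(F,R)$ is \emph{irreducible} if no $K[D_x]$-submodule of $\cC$ of rank strictly between $0$ and $n$ is stable under $D_t$ and $\lambda$. This is automatic for $n=1$. It also holds, whatever $R$ is, if the linearized system $X_t=F_*X$ cannot be made block triangular by an invertible matrix over $K[D_x]$.

We now describe the normal forms. A \emph{hierarchy} is a finite family of commuting systems
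\begin{equation} \label{hier}
\frac{\partial w}{\partial\tau^\alpha}=G_\alpha(y,\tau,w,w_y,\dots),\qquad \alpha=0,\dots,M,
\end{equation}
for $w=(w^1,\dots,w^n)$, where the $G_\alpha$ are differential polynomials in $w$ with coefficients holomorphic in $(y,\tau)$. An operator is \emph{field independent} if its coefficients depend only on $(y,\tau)$. The hierarchy is \emph{triangular} if the unknowns split into groups $w_{(1)},w_{(2)},\dots$ such that
\[
\frac{\partial w_{(\nu)}}{\partial\tau^\alpha}=L_{\alpha,\nu}\,w_{(\nu)}+P_{\alpha,\nu},
\]
with $L_{\alpha,\nu}$ field independent and $P_{\alpha,\nu}$ a differential polynomial in $w_{(1)},\dots,w_{(\nu-1)}$. It is \emph{linear} if there is only one group, that is, $G_\alpha=L_\alpha w+f_\alpha(y,\tau)$.

A \emph{hodograph transformation} from~\eqref{sys} to~\eqref{hier} is a collection of germs $y,\tau^\alpha,w^{i,s}\in\cA$ such that the contact forms of the hierarchy,
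\begin{equation} \label{vartheta}
\vartheta^{i,s}=dw^{i,s}-w^{i,s+1}dy-\sum_\alpha (D_y^sG^i_\alpha)\,d\tau^\alpha ,
\end{equation}
pull back to an $\cA$-basis of the contact forms of~\eqref{sys}. Point and contact transformations have $M=0$. For $M>0$ the additional times become functions of the fields, as in Tsarev's method; see Remark~\ref{solve}. The transformation takes $R$ to $\bR$ if $\bR$ is a local recursion operator of all the systems~\eqref{hier} and $\lambda\vartheta^s=D_y^s\bR\vartheta$ after pull-back.

The pair $(F,R)$ is \emph{linearizable} if a hodograph transformation takes it to a linear hierarchy and a field independent $\bR$. It is \emph{triangularizable} if it is taken to a triangular hierarchy and a block triangular $\bR$, whose coefficients are differential polynomials and whose diagonal blocks are field independent.

\begin{maintheorem}
Let the system~\eqref{sys} have order $m\geq2$ and invertible separant, and let $R$ be a local recursion operator which is not a constant multiple of the identity. Near a generic point the following holds.
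\begin{enumerate}[(a)]
\item If $(F,R)$ is irreducible, it is linearizable. One can use a contact transformation if $n=1$, and a point transformation $w=w(x,t,u)$ if the separant is diagonalizable with eigenvalues depending only on $x$ and $t$.
\item If $R$ is nondegenerate, $(F,R)$ is triangularizable.
\end{enumerate}
\end{maintheorem}

We deduce this from a structure theorem for hereditary operators, in which $F$ is arbitrary. An \emph{eigenvalue} of $R$ is an eigenvalue of $\lambda$ on $\bar K\otimes_K\cC$, that is, a function $\mu$ such that $L\circ R=\mu L$ for a nonzero row $L$ of differential operators. Thus $R$ has no eigenvalues exactly when $\cC$ is a torsion-free $K[\lambda]$-module. A nondegenerate operator has none, because $\lambda$ then raises the order of every nonzero contact form by $k$.

Let $z$ be an indeterminate constant, let $\lambda$ act on $K(z)$ as multiplication by $z$, and put
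\[
\fg=\operatorname{Hom}_{K[\lambda]}\big(\cC,K(z)\big).
\]
This is the space of jets of solutions of $RX=zX$, the derivatives of $X\in\fg$ being the pairings $\langle\theta^s,X\rangle$.

\begin{theorem} \label{structure}
Let $R$ be a hereditary local recursion operator of an arbitrary system~\eqref{sys}.
\begin{enumerate}[(a)]
\item The bracket $[X,Y]=R'[X]Y-R'[Y]X$ makes $\fg$ a finite-dimensional nilpotent Lie algebra over $K(z)$.
\item Suppose that $R$ has no eigenvalues. Then $(F,R)$ is linearizable near a generic point if and only if $\fg$ is abelian. This is always so if $(F,R)$ is irreducible, and for $n=1$ one can use a contact transformation.
\item If $R$ is nondegenerate, $(F,R)$ is triangularizable near a generic point.
\end{enumerate}
\end{theorem}

\section{Proof of the main theorem}

Written in terms of the coefficients $R_s$, condition~\eqref{her} is a nonlinear system which grows with $k$ and with the differential order of the coefficients. We avoid it by regarding $\cC$ as a module over $K[\lambda]$ rather than over $K[D_x]$. The condition then yields a Lie bracket on $\fg$ and, when this bracket vanishes, a flat connection on $\cC$.

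Let $\Omega^\bullet$ be the algebra of differential forms on $\cE$. On $\Lambda\cC\subset\Omega^\bullet$ we have
\begin{equation} \label{split}
d=dx\wedge D_x+dt\wedge D_t+\delta,\qquad \delta f=\sum\frac{\partial f}{\partial u^{i,s}}\,\theta^{i,s},\qquad \delta\theta^{i,s}=0,
\end{equation}
and $\delta$ commutes with $D_x$ and $D_t$. We identify $\alpha\wedge\beta\in\Lambda^2\cC$ with $\alpha\otimes\beta-\beta\otimes\alpha$, and we denote by $\lambda_1$ and $\lambda_2$ the action of $\lambda$ on the two factors of $\cC\otimes_K\cC$. For $\omega\in\cC$ define
\[
T\omega=\delta(\lambda\omega)-\lambda_1\delta\omega,\qquad \cN\omega=T(\lambda\omega)-\lambda_2T\omega .
\]
Both maps commute with $D_x$ and $D_t$. Expanding $\delta(f\omega)$ gives
\begin{equation} \label{leib}
T(f\omega)=f\,T\omega+(\lambda_2-\lambda_1)(\delta f\otimes\omega),\qquad f\in K,
\end{equation}
so $\cN$ is $K$-linear.

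\begin{lemma} \label{auto}
The operator $R$ is hereditary if and only if $\cN=0$. If $m\geq2$ and the separant is invertible, every local recursion operator is hereditary.
\end{lemma}

\begin{proof}
Regard $\theta^{i,a}\otimes\theta^{j,b}$ as the bidifferential operator $(X,Y)\mapsto D_x^aX^i\,D_x^bY^j$. Then
\[
(T\theta)(X,Y)=R'[X]Y-R'[Y]X,
\]
and $\cN\theta=\delta(R^2\theta)-(\lambda_1+\lambda_2)\delta(R\theta)$ is, up to sign, the antisymmetrization of the expression in~\eqref{her}. Since $\cN$ is $K[D_x]$-linear, this proves the first assertion.

We have $D_t(\cN\theta)=F_*(\cN\theta)$. Suppose $\cN\theta\neq0$, and let $S(\xi,\eta)$ be its principal symbol, obtained by replacing $\theta^a\otimes\theta^b$ with $\xi^a\eta^b$ in the terms where $a+b$ is maximal. If $A$ is the separant, the terms of highest degree give
\[
(\xi+\eta)^mA\,S-\xi^mS\,(A\otimes1)-\eta^mS\,(1\otimes A)=0 .
\]
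The linear map applied here to $S$ has the eigenvalues $a(\xi+\eta)^m-b\xi^m-c\eta^m$, where $a,b,c$ are eigenvalues of $A$. These polynomials are nonzero, because $a\neq0$ and $m\geq2$. Hence $S=0$, a contradiction.
\end{proof}

\begin{lemma} \label{noeig}
Let $m\geq2$, let the separant be invertible and let $(F,R)$ be irreducible. If $R$ has an eigenvalue, it is a constant multiple of the identity.
\end{lemma}

\begin{proof}
We work over $\bar K$. Let $\mu$ be an eigenvalue, $S=\lambda-\mu$, $\mu_x=D_x\mu$ and $\mu_t=D_t\mu$. From $[S,D_x]=\mu_x$ and $[S,D_t]=\mu_t$ we get, for $\omega\in\ker S$,
\begin{equation} \label{kash}
S^jD_x^j\omega=j!\,\mu_x^j\,\omega,\qquad S^jD_t^j\omega=j!\,\mu_t^j\,\omega .
\end{equation}

Suppose $\mu_x\neq0$. Applying $S^j$ to a relation of order $j$, we see that linearly independent elements of $\ker S$ are independent over $\bar K[D_x]$. Hence $\dim\ker S\leq n$. But $\mu_xD_t-\mu_tD_x$ commutes with $S$ and raises the order of every nonzero contact form by $m$, which is impossible. So $\mu_x=0$, and the spaces $\ker S^j$ are $\bar K[D_x]$-submodules. If $\mu_t\neq0$, they form a strictly increasing chain by~\eqref{kash}, although $\bar K\otimes\cC$ is Noetherian.

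Therefore $\mu\in\CC$, and $\ker S\subset\cC$ is a nonzero submodule stable under $D_t$ and $\lambda$. By irreducibility it has rank $n$. The image of $S$ is then a submodule of rank zero of a free module, so $S=0$.
\end{proof}

From now on $R$ is hereditary, so that
\begin{equation} \label{Tlambda}
T\lambda=\lambda_2T .
\end{equation}
Put $\cC(z)=K(z)\otimes_K\cC$ and $V=\cC(z)/(\lambda-z)\cC(z)$, so that $\fg$ is the dual of $V$.

\begin{lemma} \label{lie}
The space $\fg$ is a finite-dimensional Lie algebra, with bracket
\begin{equation} \label{bracket}
\langle\omega,[X,Y]\rangle=(T\omega)(X,Y),
\end{equation}
and $D_x$, $D_t$ act on it by derivations.
\end{lemma}

\begin{proof}
Comparing degrees in $z$ shows that $\lambda-z$ is injective on $\cC(z)$. This is a free module of rank $n$ over the Euclidean ring $K(z)[D_x]$, so the cokernel $V$ has rank zero and is finite-dimensional over $K(z)$.

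Extend $\lambda$ to a $K$-linear derivation $\iota$ of $\Lambda\cC$ of degree zero, and set $\delta_R=\iota\delta-\delta\iota$. This odd derivation anticommutes with $\delta$, and $\delta_R^2f=-\cN(\delta f)=0$ for $f\in K$. Since $K$ and $\delta K$ generate $\Lambda\cC$, we get $\delta_R^2=0$. Hence
\[
\Delta=\delta_R-z\,\delta
\]
is a derivation of $\Lambda\cC(z)$ of square zero. The ideal generated by the elements $\Delta u^{i,s}=(\lambda-z)\theta^{i,s}$ is stable under $\Delta$, and the quotient by it is $\Lambda V$. The induced differential is $K(z)$-linear, since $\Delta f=(\lambda-z)\delta f$ lies in the ideal. It is therefore the Chevalley--Eilenberg differential of a Lie bracket on $\fg$. For $\omega\in\cC$ we have
\begin{equation} \label{Delta}
-\Delta\omega=T\omega+(z-\lambda_2)\,\delta\omega,
\end{equation}
so this bracket is~\eqref{bracket}. The last assertion holds because $T$ commutes with the total derivatives.
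\end{proof}

The next lemma uses the locality of $R$ in an essential way. We need two classical theorems.
\begin{itemize}
\item (Turrittin~\cite{t52}, see also~\cite[Chapter~II]{w85}.) Let $U(x,z)$ be a square matrix which is rational in $z$ with coefficients meromorphic in $x$. On some disc, and for some root $\zeta=z^{1/e}$, the system $\Psi_x=U\Psi$ has a formal solution $\hat\Psi e^{Q}$. Here $Q$ is diagonal and polynomial in $\zeta$, $\hat\Psi$ is a Laurent series in $\zeta^{-1}$ with $\det\hat\Psi\neq0$, and all coefficients are holomorphic in $x$.
\item (Jacobson~\cite{j55}.) A finite-dimensional Lie algebra of characteristic zero which has an invertible derivation is nilpotent.
\end{itemize}

\begin{lemma} \label{nilp}
The Lie algebra $\fg$ is nilpotent. If $R$ has no eigenvalues and $(F,R)$ is irreducible, it is abelian.
\end{lemma}

\begin{proof}
Let $N=\dim\fg$. Choose a basis of $V$ among the classes of the $\theta^{i,s}$, and take the dual basis of $\fg$. If $\fg$ is not nilpotent, some iterated bracket of $N+1$ basis vectors is nonzero. Fix $t$ and substitute for $u$ a polynomial in $x$ whose jet passes through a generic point. The structure constants, the matrix of $D_x$ and the pairings with $\theta$ then remain defined, and the chosen bracket remains nonzero. So it is enough to show that the specialized Lie algebra is nilpotent.

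By Turrittin's theorem, after extending scalars to Laurent series in $\zeta^{-1}$ with meromorphic coefficients, there is a basis $v_1,\dots,v_N$ with $D_xv_a=\kappa_av_a$. The $\kappa_a$ are polynomials in $\zeta$, and after rescaling the $v_a$ they have no constant term. In this basis the structure constants satisfy
\[
\partial_xc_{ab}^l=(\kappa_a+\kappa_b-\kappa_l)\,c_{ab}^l .
\]
Comparing degrees in $\zeta$, we find $c_{ab}^l=0$ unless $\kappa_l=\kappa_a+\kappa_b$. Thus the linear map $v_a\mapsto\kappa_av_a$ is a derivation.

Suppose $\kappa_a=0$, and let $X=\langle\theta,v_a\rangle$. Then $\langle\theta^s,v_a\rangle=\partial_x^sX$, so $X$ is a nonzero Laurent series satisfying $RX=zX$. This is impossible, because a differential operator independent of $\zeta$ does not increase the degree in $\zeta$. So the derivation is invertible, and Jacobson's theorem applies.

For the second assertion, let $\cC_1\subset\cC$ be the annihilator of $[\fg,\fg]$. It is stable under $D_x$, $D_t$ and $\lambda$. Since $\cC$ is torsion-free over $K[\lambda]$, we have $\fg\neq0$, hence $[\fg,\fg]\neq\fg$ and $\cC_1\neq0$. By irreducibility $\cC_1$ has rank $n$, so it has finite codimension over $K$. For every $\omega\in\cC$ there is then a nonzero polynomial $P$ with $P(\lambda)\omega\in\cC_1$. As $\lambda$ acts by $z$ in the pairing, $\omega\in\cC_1$. Therefore $[\fg,\fg]=0$.
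\end{proof}

This proves Theorem~\ref{structure}(a), and we turn to the abelian case. A connection $\nabla\colon\cC\to\Omega^1\otimes\cC$ is called \emph{symmetric} if its composition with the exterior product is $d$. By~\eqref{split}, this means that
\begin{equation} \label{nabla}
\nabla=dx\otimes D_x+dt\otimes D_t+\nabla^v,\qquad \nabla^v\omega-(\nabla^v\omega)^{\dagger}=\delta\omega,
\end{equation}
where $\nabla^v\colon\cC\to\cC\otimes\cC$ and $\dagger$ exchanges the two factors. If $\nabla$ is flat, the mixed components of its curvature show that $\nabla^v$ commutes with $D_x$ and $D_t$. Then $\nabla^v\theta^s=D_x^s\nabla^v\theta$, so $\nabla$ is holomorphic at a generic point. We use the same notation for germs at a point.

\begin{lemma} \label{flat}
Suppose that $R$ has no eigenvalues. A symmetric connection commuting with $\lambda$ exists if and only if $\fg$ is abelian. It is then unique and flat.
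\end{lemma}

\begin{proof}
If such a connection exists, even on germs, then~\eqref{nabla} gives $\delta(\lambda\omega)=\lambda_2\nabla^v\omega-\lambda_1(\nabla^v\omega)^\dagger$, and hence
\begin{equation} \label{div}
T\omega=(\lambda_2-\lambda_1)\nabla^v\omega .
\end{equation}
So the bracket~\eqref{bracket} vanishes.

Conversely, let $\fg$ be abelian. The module $\cC$ is a directed union of free $K[\lambda]$-modules. Therefore $\lambda_2-\lambda_1$ is injective on $\cC\otimes_K\cC$, and its cokernel $\cC\otimes_{K[\lambda]}\cC$ embeds in $V\otimes_{K(z)}V$. The image of $T\omega$ in the latter space is zero, so~\eqref{div} has a unique solution $\nabla^v\omega$. It satisfies the Leibniz rule by~\eqref{leib} and commutes with $\lambda$ by~\eqref{Tlambda}. It satisfies~\eqref{nabla} because $T\omega+(T\omega)^\dagger=(\lambda_2-\lambda_1)\delta\omega$.

The curvature $\nabla^2\colon\cC\to\Omega^2\otimes\cC$ commutes with $\lambda$, and its composition with the exterior product is $d^2=0$. Write $\nabla^2\omega=\sum_a\Theta_a\otimes\beta_a$ with the $\beta_a$ linearly independent over $K$. Then
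\begin{equation} \label{bianchi}
\sum_a\Theta_a\wedge\lambda^j\beta_a=0\qquad\text{for all } j\geq0 .
\end{equation}
The $\Theta_a$ are built from $dx$, $dt$ and a finite-dimensional subspace $S\subset\cC$. The space $S$ and the $\beta_a$ lie in a free $K[\lambda]$-submodule, in which the elements of $S$ have bounded degree. For large $j$ the $\lambda^j\beta_a$ are thus linearly independent modulo $S$, and~\eqref{bianchi} forces $\Theta_a=0$.
\end{proof}

To integrate the connection we project $\cE$ onto a finite jet space. Given $r$, let $B$ be the space with coordinates $x$, $t$ and $u^{i,s}$, $s\leq r$. Put $y=x$ and $\tau^0=t$. Let $\tau^1,\dots,\tau^M$, with $M=n(r+1)$, be the coefficients of the polynomials $\sum_{s\leq r}u^{i,s}(\xi-x)^s/s!$ in the variable $\xi$. Then $(y,\tau)$ are coordinates on $B$, and $(y,\tau,u^{i,s})_{s>r}$ are coordinates on $\cE$, in which
\begin{equation} \label{dy}
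\partial_y=\frac{\partial}{\partial x}+\sum_{s<r}u^{i,s+1}\frac{\partial}{\partial u^{i,s}} .
\end{equation}
We regard forms on $B$ as forms on $\cE$. Let $\sigma\colon B\to\cE$ be the section on which the $u^{i,s}$, $s>r$, keep their values at $o$. Let $h$ be the homotopy operator of the Poincar\'e lemma for the linear contraction of the fibres onto $\sigma$. For every one-form $\beta$ on $B$ and every germ $\eta$,
\begin{equation} \label{homot}
dh+hd=1-\sigma^*,\qquad \sigma^*h=0,\qquad h(\beta\wedge\eta)=-\beta\wedge h\eta .
\end{equation}

\begin{lemma} \label{hodo}
There is a hodograph transformation at $o$ from~\eqref{sys} to a linear hierarchy if and only if there is a flat symmetric connection holomorphic at $o$. The pair $(F,R)$ is linearizable at $o$ if and only if some such connection commutes with $\lambda$.
\end{lemma}

\begin{proof}
For an operator $L=\sum L_s\partial_y^s$ and a sequence of columns $e^0,e^1,\dots$ we write $Le=\sum L_se^s$. If the $e^s$ are the pull-backs of the contact forms of a linear hierarchy, the formula
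\begin{equation} \label{model}
\nabla e^s=dy\otimes e^{s+1}+\sum_\alpha d\tau^\alpha\otimes(\partial_y^s\circ L_\alpha)\,e
\end{equation}
defines a connection. It is symmetric, as one sees by differentiating~\eqref{vartheta}. It is flat because the operators $\partial_{\tau^\alpha}-L_\alpha$ commute, and it commutes with every field independent recursion operator.

Conversely, let $\nabla$ be flat and symmetric, and write $\nabla\theta=\sum_{s\leq q}\Gamma_s\otimes\theta^s$. Take $q\geq\max(1,k,m)$ so large that $F$, the $R_s$ and the matrix one-forms $\Gamma_s$ are defined on the jet space of order $q$. Put $r=2q$ and
\[
e^s=(\nabla_{\partial_y})^s\,\theta .
\]
The tensor $\nabla^v\theta^s=D_x^s\nabla^v\theta$ contains only terms $\theta^a\otimes\theta^b$ with $a\leq q+s$ and $a+b\leq r+s$. By~\eqref{dy}, the vector field $Z=D_x-\partial_y$ annihilates $dx$, $dt$ and $\theta^a$ for $a<r$. So $\nabla_Z\theta^s$ has order at most $s$, and it vanishes for $s<q$. By induction $e^s-\theta^s$ has order less than $s$, and it vanishes for $s\leq q$. In particular the components of the $e^s$ form a basis of the contact forms at $o$.

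Set $L_\alpha=\sum_s\Gamma_s(\partial_{\tau^\alpha})\,\partial_y^s$. Then~\eqref{model} holds for $s=0$. It follows for all $s$, since covariant derivatives along coordinate vector fields commute. Write it as $\nabla\be=\Gamma\otimes\be$, where $\be=(e^s)_{s\geq0}$ and $\Gamma$ is a matrix of one-forms on $B$ with finitely many nonzero entries in each row. Flatness and symmetry give
\[
d\Gamma=\Gamma\wedge\Gamma,\qquad d\be=\Gamma\wedge\be .
\]
By~\eqref{homot}, $\be=(d-\Gamma)h\be+\sigma^*\be$. Define functions on $B$ by $b^0=0$ and $b^{s+1}=\partial_yb^s-(\sigma^*e^s)(\partial_y)$, and put $w^s=he^s+b^s$. Then
\begin{equation} \label{ew}
\be=(d-\Gamma)\mathbf{w}-\phi,\qquad \phi^s=\sum_\alpha f_\alpha^s(y,\tau)\,d\tau^\alpha,
\end{equation}
where $\mathbf{w}=(w^s)_{s\geq0}$ and the choice of $b^s$ has removed the $dy$ component of $\phi^s$.

Applying $d-\Gamma$ gives $d\phi=\Gamma\wedge\phi$. The components along $dy\wedge d\tau^\alpha$ say that $f_\alpha^s=\partial_y^sf_\alpha^0$. The other components, together with $d\Gamma=\Gamma\wedge\Gamma$, say that the systems $w_{\tau^\alpha}=L_\alpha w+f^0_\alpha$ commute. By~\eqref{ew}, the contact forms of this hierarchy pull back to $\be$.

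Finally, suppose that $\nabla$ commutes with $\lambda$, and let $\bR=\sum R_s(y,\tau)\partial_y^s$. Then $\lambda e^s=(\partial_y^s\circ\bR)e$, and $\bR$ commutes with the $\partial_{\tau^\alpha}-L_\alpha$ by~\eqref{model}.
\end{proof}

\begin{remark} \label{solve}
The transformation produces solutions in implicit form. For $s\leq r$ we have $he^s=0$ and $b^s=0$, hence $w^s=0$. So~\eqref{ew} gives $\theta^s=-\phi^s$ for $s\leq q$. Let $w(y,\tau)$ solve the linear hierarchy, with $\partial_y^sw=w^s(o)$ at the base point for $s\leq r+q$. Consider the $M$ equations
\[
w=\partial_yw=\dots=\partial_y^rw=0 .
\]
By~\eqref{ew}, their Jacobian with respect to $\tau^1,\dots,\tau^M$ at the base point is the invertible matrix $-e^{i,s}(\partial_{\tau^\alpha})$. So they define a surface in $B$ parametrized by $(x,t)$. On this surface $\phi^s=0$, and hence $\theta^s=0$, for $s\leq q$. Thus $u(x,t)$ solves~\eqref{sys}.
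\end{remark}

We next show that in two important cases no additional times are needed. Write $\nabla^v\theta=\sum_{s=0}^p\gamma_s\otimes\theta^s$, and regard $\gamma=\sum\gamma_sD_x^s$ as a matrix differential operator with coefficients in $\cC$. For a flat symmetric connection, $\nabla^v(L\theta)=(\delta L+L\circ\gamma)\theta$ for every operator $L$. The commutation of $\nabla^v$ with $D_t$, and with $\lambda$ when it holds, becomes
\begin{equation} \label{lax}
\delta F_*=D_t(\gamma)+[\gamma,F_*],\qquad \delta R=[\gamma,R].
\end{equation}
In coordinates where $\gamma=0$, the system is therefore linear and $R$ is field independent.

\begin{lemma} \label{point}
Let $\nabla$ be a flat symmetric connection holomorphic at $o$.
\begin{enumerate}[(a)]
\item Suppose that $m\geq2$ and that the separant is diagonalizable with nonzero eigenvalues depending only on $x,t$. Then $\gamma=\gamma_0$, and a transformation $w=w(x,t,u)$ makes $\gamma$ vanish.
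\item Suppose that $n=1$, $k\geq1$ and $\nabla$ commutes with $\lambda$. Then a contact transformation, depending on $t$ as a parameter, makes $\gamma$ vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\delta\theta=0$, the tensor $\nabla^v\theta$ is symmetric. So the entries of the $\gamma_s$ have order at most $p$.

(a) Let $F_*=AD_x^m+A'D_x^{m-1}+\cdots$, and suppose that $p\geq1$ and $\gamma_p\neq0$. The coefficients of $D_x^{p+m}$ and $D_x^{p+m-1}$ in the first equation~\eqref{lax} give $[\gamma_p,A]=0$ and
\[
mA\,D_x\gamma_p=[\gamma_{p-1},A]+[\gamma_p,A']+p\,\gamma_p\,D_xA-\varepsilon\,\delta A,
\]
where $\varepsilon=1$ if $p=1$ and $\varepsilon=0$ otherwise. Let $\theta^{j,l}$ be a form of maximal order in $\gamma_p$, and let $G\neq0$ be its matrix coefficient. The derivatives of $A$ with respect to the $u^{i,s}$ lie in the image of $\ad A$, because $A$ is conjugate to a matrix depending only on $x,t$. Taking the coefficient of $\theta^{j,l+1}$, we find that $AG$ lies in the image of $\ad A$. It also lies in the kernel, and $\ad A$ is semisimple. So $AG=0$, a contradiction.

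Thus $\nabla^v\theta^i=\sum\gamma^i_{jl}\,\theta^{j,0}\otimes\theta^{l,0}$. Flatness gives $\delta\gamma_0=\gamma_0\wedge\gamma_0$, so the $\gamma^i_{jl}$ depend only on $x,t,u$. For fixed $(x,t)$ they define a flat torsion-free connection on the space of the $u^i$. Its flat coordinates $w^i(x,t,u)$ satisfy $\nabla^v\delta w^i=0$, as required.

(b) If $p\geq2$, the coefficient of $D_x^{p+k-1}$ in the second equation~\eqref{lax} gives $kR_kD_x\gamma_p=p\,\gamma_pD_xR_k$. As $D_x$ raises the order, $\gamma_p=0$. So, treating $t$ as a parameter and working modulo $dt$, we have
\[
\nabla\theta=\alpha\otimes\theta^1+\gamma_0\otimes\theta,\qquad \alpha=dx+\gamma_1,
\]
where $\alpha$ and $\gamma_0$ are combinations of $dx$, $du$ and $du_x$. The equation $\nabla^2\theta=0$ shows that $d\alpha$ and $d\gamma_0$ vanish modulo $\alpha$. By the theorems of Frobenius and Poincar\'e, $\alpha$ is an invertible multiple of some $dy$, and $\gamma_0\equiv-df/f$ modulo $dy$ for an invertible function $f$. The differentials of $y$ and $f$ are combinations of $dx$, $du$, $du_x$, so $y$ and $f$ are functions of $(x,t,u,u_x)$. Moreover $D_xy\neq0$ at $o$, since $\alpha(D_x)=1$.

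Now $\nabla(f\theta)\in dy\otimes\cC$. Hence $d(f\theta)\equiv0$ modulo $dy$, and $f\theta=dw-w_1dy$ for functions $w,w_1$ of $(x,t,u,u_x)$. Since $\theta\wedge d\theta\neq0$, the map $(x,u,u_x)\mapsto(y,w,w_1)$ is a contact transformation, and it prolongs to $o$ because $D_xy\neq0$. The new basic contact form is $f\theta$, so the new $\gamma$ vanishes.
\end{proof}

A scalar operator without eigenvalues has $k\geq1$. So Lemmas~\ref{nilp}, \ref{flat}, \ref{hodo} and~\ref{point} prove Theorem~\ref{structure}(b).

It remains to treat a nondegenerate $R$ with arbitrary $\fg$. In this case $\cC$ is a free $K[\lambda]$-module of rank $N=nk$, with basis $\theta^{i,s}$, $s<k$. Let $\fg=\fg_1\supset\fg_2\supset\cdots$ be the lower central series. Its terms meet $\operatorname{Hom}_{K[\lambda]}(\cC,K[z])$ in saturated submodules, which are direct summands. So this $K[z]$-module has a basis $v_1,\dots,v_N$ with \emph{levels} $\nu_a$ such that $\fg_\nu$ is spanned by the $v_a$ with $\nu_a\geq\nu$. Let $\epsilon^a$ be the dual basis of $\cC$, and define the $\fg$-valued form
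\[
\omega=\sum_a\omega^av_a,\qquad \omega^a=(z-\lambda)^{-1}\epsilon^a=\sum_{j\geq0}z^{-j-1}\lambda^j\epsilon^a .
\]
For a Laurent series in $z^{-1}$, the subscripts $+$ and $-$ denote its polynomial part and the remaining part. We sum over repeated indices $a,b,l$.

\begin{lemma} \label{mc}
The structure constants $c^a_{bl}$ of $\fg$ are polynomial in $z$. There are a matrix of one-forms $\Gamma$ and a $\fg$-valued two-form $\Phi$, both polynomial in $z$, such that, with $d_\Gamma=d-\Gamma\wedge{}$,
\begin{equation} \label{MC}
d_\Gamma\omega=\tfrac12[\omega,\omega]+\Phi .
\end{equation}
Moreover $d_\Gamma$ is a derivation of the bracket, and $d_\Gamma^2=\ad\Phi$.
\end{lemma}

\begin{proof}
By~\eqref{Tlambda}, $(z-\lambda_2)T\omega^a=T\epsilon^a$. Since $\lambda\omega^a=z\omega^a-\epsilon^a$, we also have $T\omega^a=(z-\lambda_1)\delta\omega^a-\delta\epsilon^a$. With~\eqref{Delta} this gives
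\[
(z-\lambda_1)(z-\lambda_2)\,\delta\omega^a=-\Delta\epsilon^a .
\]
The module $\cC[z]$ is the direct sum of $(z-\lambda)\cC[z]$ and of the $K[z]$-span of the $\epsilon^b$. Accordingly
\[
-\Delta\epsilon^a=\tfrac12c^a_{bl}\,\epsilon^b\wedge\epsilon^l+\big((z-\lambda)\beta^a_b\big)\wedge\epsilon^b+(z-\lambda_1)(z-\lambda_2)\,\varphi^a ,
\]
where $c$, $\beta$, $\varphi$ are polynomial in $z$, and the $c^a_{bl}$ are the structure constants by Lemma~\ref{lie}. Hence
\[
\delta\omega^a=\tfrac12c^a_{bl}\,\omega^b\wedge\omega^l+\beta^a_b\wedge\omega^b+\varphi^a .
\]
Write $D_x\epsilon^a=U^a_b(\lambda)\epsilon^b$ and $D_t\epsilon^a=\tilde U^a_b(\lambda)\epsilon^b$. Then $D_x\omega-U(z)\omega$ and $D_t\omega-\tilde U(z)\omega$ are polynomial in $z$. This proves~\eqref{MC}, with $\Gamma=U\,dx+\tilde U\,dt+\beta$.

Apply $d_\Gamma$ to~\eqref{MC}. The cubic term vanishes by the Jacobi identity, and there remains
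\[
\tfrac12(d_\Gamma c)(\omega,\omega)+(\ad\Phi-d_\Gamma^2)\,\omega+d_\Gamma\Phi=0 .
\]
Let $Z_{a,j}$ be the vector fields dual to the forms $\lambda^j\epsilon^a$ in the basis $dx,dt,\lambda^j\epsilon^a$ of $\Omega^1$. We have $\omega(Z_{a,j})=z^{-j-1}v_a$. For large $j$, the $Z_{a,j}$ annihilate $d_\Gamma c$, $\ad\Phi-d_\Gamma^2$ and $d_\Gamma\Phi$, since these are polynomial in $z$. Contracting with two such fields gives $d_\Gamma c=0$. Contracting with one then gives $d_\Gamma^2=\ad\Phi$.
\end{proof}

In particular $d_\Gamma$ preserves each $\fg_\nu$, so $\Gamma^a_b=0$ for $\nu_a<\nu_b$. Choose $r$ so large that $c$, $\Gamma$, $\Phi$, the $R_s$ and the transition matrices between the bases $\epsilon^a$ and $\theta^{i,s}$, $s<k$, are defined on the jet space of order $r-1$. Let $o$ be a point where all of them are holomorphic and $R_k$ is invertible. We use $B$, $\sigma$ and $h$ for this $r$.

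Let $\hat\fg$ be the nilpotent Lie algebra spanned by the $v_a$ over $\cA((z^{-1}))$, filtered by the levels as above. Since $d_\Gamma$ is a derivation, the affine maps $\eta\mapsto[W,\eta]+d_\Gamma W$ define an action of $\hat\fg$ on $\hat\fg$-valued one-forms. It integrates to the gauge action
\begin{equation} \label{gauge}
e^W\cdot\eta=e^{\ad W}\eta+\frac{e^{\ad W}-1}{\ad W}\,d_\Gamma W
\end{equation}
of the group defined by the Campbell--Hausdorff formula. Because $d_\Gamma^2=\ad\Phi$, the infinitesimal variation of $d_\Gamma\eta-\frac12[\eta,\eta]-\Phi$ is its bracket with $W$. So the action preserves the solutions of~\eqref{MC}. The form $\omega_0=\sigma^*\omega$ is a solution defined on $B$.

\begin{lemma} \label{dress}
There is $W=\sum_{j\geq0}z^{-j-1}W^a_jv_a\in\hat\fg$ such that the forms $\xi^a_j$ defined by
\begin{equation} \label{xi}
\xi=(e^W\cdot\omega_0)_-=\sum_{j\geq0}z^{-j-1}\xi^a_j\,v_a
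\end{equation}
are a basis of the contact forms at $o$ and satisfy $\lambda\xi^a_j=\xi^a_{j+1}$.
\end{lemma}

\begin{proof}
Suppose that $\omega'$ is a gauge transform of $\omega_0$ such that $\eta=\omega-\omega'$ takes values in $\hat\fg_\nu$ and $\sigma^*\eta=0$. For $\nu=1$ we can take $\omega'=\omega_0$. Then $d_\Gamma\eta=\frac12[\omega+\omega',\eta]$ vanishes modulo $\hat\fg_{\nu+1}$. By~\eqref{homot}, $\eta\equiv d_\Gamma h\eta$ modulo $\hat\fg_{\nu+1}$. So $e^{h\eta}\cdot\omega'$ satisfies the same assumptions with $\nu+1$ in place of $\nu$. After finitely many steps we obtain $\omega=g\cdot\omega_0$.

We can factor $g=e^Pe^W$ with $P=P_+$ and $W=W_-$. Indeed, if $g=e^Pe^We^X$ with $X\in\hat\fg_\nu$, then replacing $P$ and $W$ by $P+X_+$ and $W+X_-$ leaves an error in $\hat\fg_{\nu+1}$. Now $e^W\cdot\omega_0=e^{-P}\cdot\omega$ differs from $H(z)\omega$ by a polynomial in $z$, where $H=e^{-\ad P}\in GL_N(\cA[z])$. Therefore $\xi^a_j=\lambda^jH^a_b(\lambda)\epsilon^b$, and both assertions follow.
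\end{proof}

\begin{lemma} \label{triang}
If $R$ is nondegenerate, $(F,R)$ is triangularizable near a generic point.
\end{lemma}

\begin{proof}
Let $\cO$ be the ring of germs on $B$ at the base point. Regard the $W^a_j$ as independent variables of level $\nu_a$, put $\cP=\cO[W^a_j]$, and define $\Xi=e^W\cdot\omega_0$ and $\xi=\Xi_-$ by~\eqref{gauge}. We shall identify $\cP$ with the ring of differential polynomials of a triangular hierarchy whose contact forms are spanned by the $\xi^a_j$.

By~\eqref{gauge}, for each $a$,
\begin{equation} \label{lower}
\xi^a=dW^a-\sum_{b:\,\nu_b=\nu_a}(\Gamma^a_bW^b)_-+\cdots,
\end{equation}
where the dots involve only forms on $B$, variables of level less than $\nu_a$, and their differentials. So $dy$, $d\tau^\alpha$ and the $\xi^a_j$ are a basis of the one-forms over $\cP$. Let $D_y$ and $D_\alpha$ be the derivations of $\cP$ which extend $\partial_y$ and $\partial_{\tau^\alpha}$ and annihilate all the $\xi^a_j$. Since $\Xi$ satisfies~\eqref{MC},
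\[
d\xi=\big((\Gamma+\ad\Xi_+)\wedge\xi+\tfrac12[\xi,\xi]\big)_- .
\]
This has two consequences. First, the $\xi^a_j$ generate a differential ideal, so $D_y$ and the $D_\alpha$ commute. Second, each of these derivations acts by $\xi\mapsto(C(z)\xi)_-$ for a polynomial matrix $C$, so it commutes with the $\cP$-linear shift $\xi^a_j\mapsto\xi^a_{j+1}$.

We now choose the unknowns $w$. Let $K_B$ be the field of meromorphic functions on $B$, and let $E$ be the $K_B$-span of the $W^a_j$, with $\lambda W^a_j=W^a_{j+1}$. Extend $\partial_y$ to an operator $\partial$ on $E$ commuting with $\lambda$ by setting $\partial W^a_0=U^a_b(\lambda)W^b_0$. On functions of order less than $r$ we have $\partial_y=D_x$. Apply to the $W^a_0$ the matrix which takes the $\epsilon^a$ to the $\theta^{i,s}$, $s<k$. We obtain a $K_B[\lambda]$-basis of $E$ of the form $\partial^s\psi^i$, $s<k$, with $\lambda\psi=\sum R_s\partial^s\psi$. Since $R_k$ is invertible, $E$ is a free $K_B[\partial]$-module of rank $n$.

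The variables of level at most $\nu$ span a submodule of $E$. Let $E_\nu$ be the successive quotients, identified with the spans of the variables of level $\nu$. The $K_B[\partial]$-torsion of $E_\nu$ is finite-dimensional and stable under $\lambda$. It is zero, since $E_\nu$ is free over $K_B[\lambda]$. So $E_\nu$ has a $K_B[\partial]$-basis $w_{(\nu)}$, and these bases have $n$ elements in total. Finitely many functions are needed to express $w_{(\nu)}$ through the $W^a_j$, and to express $\lambda w_{(\nu)}$ and the $W^a_0$ of level $\nu$ through the $\partial^sw_{(\nu)}$. They do not depend on $o$, and we take $o$ outside their poles. Then the $\partial^sw_{(\nu)}$, $s\geq0$, are a basis of the $\cO$-span of the variables of level $\nu$.

We have $\Gamma(\partial_y)=\Gamma(D_x)=U$ by the choice of $r$. So, by~\eqref{lower}, $D_y^sw_{(\nu)}$ equals $\partial^sw_{(\nu)}$ up to a polynomial in variables of lower level. Hence $\cP$ is the ring of differential polynomials in $w$ over $\cO$. Again by~\eqref{lower}, the commuting derivations $D_\alpha$ define a triangular hierarchy, with $G_\alpha=D_\alpha w$. Its contact forms are those which annihilate $D_y$ and the $D_\alpha$, so the $\xi^a_j$ are a basis of them.

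The shift commutes with $D_y$ and the $D_\alpha$, so it is a local recursion operator $\bR$ of the hierarchy. By~\eqref{lower} it is block triangular, and its diagonal blocks are the field independent matrices of $\lambda$ on the $E_\nu$. Substituting for $W^a_j$ the germs of Lemma~\ref{dress} gives a hodograph transformation which takes $R$ to $\bR$.
\end{proof}

Theorem~\ref{structure} is now proved. Under the hypotheses of the main theorem $R$ is hereditary by Lemma~\ref{auto}, so part~(b) follows from Theorem~\ref{structure}(c). In part~(a), $R$ has no eigenvalues by Lemma~\ref{noeig}, so Theorem~\ref{structure}(b) applies. The assertion on point transformations follows from Lemmas~\ref{flat} and~\ref{point}(a), together with~\eqref{lax}. \hfill\qedsymbol

\section{Scalar operators and operators of first order}

We now look at three classes of operators, one for each of the situations met above: linearization by a change of variables, linearization with an additional time, and a non-abelian $\fg$.

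\subsection{Scalar operators}

For $n=1$ and $F=0$ we obtain a classification in every positive order.

\begin{corollary}
Near a generic point, a scalar differential operator of order $k\geq1$, independent of $t$, is hereditary if and only if it is contact equivalent to an operator $\sum_{s=0}^ka_s(y)D_y^s$. Every contact transformation between two operators of the latter form is given by $\tilde y=\tilde y(y)$, $\tilde w=f(y)w+g(y)$.
\end{corollary}

\begin{proof}
Necessity is Theorem~\ref{structure}(b), since in this case nothing in the proof of Lemma~\ref{point}(b) depends on $t$. Conversely, an operator equivalent to a field independent one commutes with a symmetric connection, and then~\eqref{div} gives $\cN=0$.

A transformation between two normal forms preserves the connection, which is unique. If $\tilde\vartheta=f\vartheta$, then
\[
df\otimes\vartheta+f\,dy\otimes\vartheta^1=d\tilde y\otimes\tilde\vartheta^1 .
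\]
Hence $\tilde y$ and $f$ are functions of $y$, and $d\tilde w\equiv f\,dw$ modulo $dy$.
\end{proof}

For the operator $R=D_x+u_x$ of the potential Burgers equation $u_t=u_{xx}+u_x^2$, formula~\eqref{div} gives $\nabla^v\theta=-\theta\otimes\theta$, and the flat coordinate is $w=e^u$. For the operator $R=D_x\circ u_x^{-1}$ of $u_t=u_{xx}/u_x^2$ one finds $\alpha=du/u_x$, which leads to $y=u$, $w=x$.

In the opposite direction, consider $u_t=D_x^mu+f$, where $m\geq2$ and $f$ has order at most $m-2$. If there is a non-constant local recursion operator, then $\gamma=\gamma_0$ by Lemma~\ref{point}(a). The coefficient of $D_x^{m-1}$ in~\eqref{lax} gives $D_x\gamma_0=0$. So $\gamma=0$ and the equation is linear. This contains the known statement for KdV.

\subsection{An operator of Teshukov type}

Consider the linear hierarchy
\[
w_t=w_{yy},\qquad w^1_\tau=w^2-w^1,\qquad w^2_\tau=w^2_y+w^2-w^1,
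\]
with $\bR=D_y$. The formulas $y=u^1$, $\tau=u^2-u^1$, $w^1=w^2=x$ extend to a hodograph transformation, with $w^i_y=1/u^i_x$ and $\vartheta^i=-\theta^i/u^i_x$. The corresponding system and operator are
\begin{align*}
u^i_t&=\frac{u^i_{xx}}{(u^i_x)^2}-\frac{(u^1_x-u^2_x)^2}{u^1_xu^2_x},\\
(RX)^i&=D_x\Big(\frac{X^i}{u^i_x}\Big)+(u^1_x-u^2_x)\Big(\frac{X^2}{u^2_x}-\frac{X^1}{u^1_x}\Big),\qquad i=1,2 .
\end{align*}
The operator is of the kind found in~\cite{t89}. The ratio of the eigenvalues of the separant is $(u^1_x/u^2_x)^2$. This ratio is invariant under point transformations of $(x,u)$, and for a linear system it does not depend on the derivatives. So no such transformation linearizes the system, although $\fg$ is abelian.

\subsection{Operators with non-abelian Lie algebra}

Let $\mathfrak n$ be a complex Lie algebra with an invertible derivation $J$, let $u$ take values in $\mathfrak n$, and set
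\[
R=(D_x+\ad u)\circ J^{-1}.
\]
For $X=Ja$ and $Y=Jb$ we have $R'[X]Y-R'[Y]X=J[a,b]$. Condition~\eqref{her} reduces to the fact that $D_x+\ad u$ is a derivation. So $R$ is hereditary and $\fg\cong K(z)\otimes\mathfrak n$. Thus every Lie algebra to which Jacobson's theorem applies occurs in Theorem~\ref{structure}(a).

The Heisenberg algebra shows that irreducibility cannot be dropped from part~(a) of the main theorem. A direct computation verifies that
\begin{equation} \label{heis}
u^1_t=u^1_{xx},\qquad u^2_t=u^2_{xx},\qquad u^3_t=\tfrac12u^3_{xx}+u^2u^1_x-u^1u^2_x
\end{equation}
has the nondegenerate recursion operator
\[
RX=\big(D_xX^1,\ D_xX^2,\ \tfrac12D_xX^3+u^2X^1-u^1X^2\big).
\]
Suppose that some hodograph transformation linearized the system~\eqref{heis}, with no condition on $R$. By Lemmas~\ref{hodo} and~\ref{point}(a), the first equation~\eqref{lax} would have a solution $\gamma=\gamma_0$. With $F_*=AD_x^2+A'D_x+\cdots$, it gives
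\[
[\gamma_0,A]=0,\qquad \delta A'=[\gamma_0,A']-2A\,D_x\gamma_0 .
\]
So $\gamma_0$ is block diagonal with blocks of sizes $2$ and $1$, whereas the diagonal blocks of $A'$ vanish. Hence $D_x\gamma_0=0$, so $\gamma_0=0$ and $\delta A'=0$, which is false.

\section{Conclusions}

We have shown why the recursion operators of nonlinear evolution equations are almost never local. For irreducible systems of order at least two with invertible separant, one non-constant local recursion operator forces linearizability. The linearizing connection is computed from the operator by the division~\eqref{div}. For reducible systems with a nondegenerate operator, the only remaining nonlinearity is triangular, and it is governed by a nilpotent Lie algebra.

Our normal forms are local and hold at generic points, and three cases are not covered by them. The first is that of operators with eigenvalues, which includes all Nijenhuis tensors on finite-dimensional manifolds. The second is that of operators without eigenvalues whose leading coefficient is singular and whose Lie algebra is not abelian. In both cases we know only that $\fg$ is nilpotent. The third is that of non-hereditary recursion operators, which by Lemma~\ref{auto} can occur only for systems of order at most one or with singular separant.

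\end{document}
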